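# A short proof of the growth and extinction theorem for the Erlang weighted tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moharrami, Subramanian, Liu and Sundaresan identified the principal eigenvalue $\beta$ and the eigenfunctions of the mean operator of the Erlang weighted tree. They showed that the tree dies out almost surely if and only if $\beta\le1$, and that it grows like $\beta^l$ when it survives. We give a short, elementary proof based on one two-sided bound for the mean kernel. It needs only a finite mean, where the original needs an exponential moment. We also give a short proof that the tree is the local limit of the La–Kabkab random graph.

## 1. The theorem

As in [MSLS], let $P$ be a probability distribution on $\{1,2,\dots\}$ with finite mean and $P(1)<1$. *Types* are points $s=(m,x)$, $t=(m',z)$ of $\mathbb Z_+\times[0,\infty)$. Define two laws on types,
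$$\pi(m,dx)=P(m+1)\frac{e^{-x}x^m}{m!}\,dx,\qquad \pi_0(m,dx)=P(m)\frac{e^{-x}x^m}{m!}\,dx,$$
and let $(N,V)$ have law $\pi$.

The *Erlang weighted tree* (EWT) starts from a root whose type has law $\pi_0$. A vertex of type $(m,x)$ has $m$ potential children. Each independently receives a type $(m',z)$ from $\pi$ and an edge cost uniform on $[0,x]$. It is kept if the cost is less than $z$, which has probability
$$a(x,z)=\min(1,z/x),\qquad a(0,z):=1.$$

We write $\mathbb P_s,\mathbb E_s$ when the root has type $s$, and $\mathcal F_l$ for the history up to generation $l$. Let $Z_l(h)$ be the sum of $h$ over the types in generation $l$, and put $Z_l=Z_l(1)$. All functions are Borel. The mean operator is
$$Mh(s)=\mathbb E_sZ_1(h)=\int k(s,t)h(t)\,\pi(dt),\qquad k(s,t)=m\,a(x,z).$$
Thus $\mathbb E[Z_{l+j}(h)\mid\mathcal F_l]=Z_l(M^jh)$. Let $k_l$ be the kernel of $M^l$ with respect to $\pi$, and put
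$$\|h\|=\mathbb E\big[(1+V)\,|h(N,V)|\big].$$
Eigenvalues are understood to be nonzero complex numbers. The only integrability required of an eigenfunction is that its defining integrals converge absolutely. Left eigenfunctions are written as densities with respect to $\pi$.

Following [MSLS], define
$$g(z)=\sum_{j\ge2}P(j)\frac{e^{-z}z^{j-2}}{(j-2)!},\qquad G_0=1,\qquad G_i(x)=\int_x^\infty(z-x)\,G_{i-1}(z)g(z)\,dz,$$
$$L(\lambda,x)=\sum_{i\ge0}(-1/\lambda)^iG_i(x).$$
For $\varphi:[0,\infty)\to[0,1]$, with $0^0=1$, define
$$T\varphi(x)=1-\mathbb E\big[a(x,V)\,(1-\varphi(V)^N)\big].$$

**Theorem 1.**

**(a) Eigenfunctions.** The function $L(\cdot,0)$ has a largest positive zero $\beta$, and $x\int_x^\infty g<\beta<\mathbb EN$ for all $x$. The function $L(\beta,\cdot)$ is bounded, and positive on $(0,\infty)$. Let $f$ be its positive multiple with $\int f^2g=1$, and set
$$\mu(m,x)=m\,f(x)/x,\qquad \mu(m,0)=mf'(0),\qquad \nu(dt)=f(z)\,\pi(dt).$$
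Then $M\mu=\beta\mu$, $\nu M=\beta\nu$ and $\nu(\mu)=1$.

**(b) Spectral gap.** There are $\gamma\in(0,1)$ and $C<\infty$ such that, for all $s,t$ and all $h$ with $\|h\|<\infty$,
$$|\beta^{-l}M^lh(s)-\nu(h)\mu(s)|\le C\gamma^l\,\|h\|\,\mu(s)\qquad(l\ge1),\tag{1}$$
$$|\beta^{-l}k_l(s,t)-\mu(s)f(z)|\le C\gamma^l\,m\,f(z)\qquad(l\ge2).\tag{2}$$
Moreover $\beta^{-l}\mathbb EZ_l=\nu(1)^2+O(\gamma^l)$. The eigenvalue $\beta$ is simple, and every other left or right eigenvalue has modulus at most $\gamma\beta$. Up to scaling, $\mu$ and $f$ are the only nonnegative right and left eigenfunctions.

**(c) Extinction.** We have $\mathbb P_{(m,x)}(\text{extinction})=q(x)^m$, where $q=\lim_lT^l0$ is the least fixed point of $T$ and is $C^1$. If $\beta\le1$ then $q\equiv1$. If $\beta>1$ then $q<1$ everywhere. Hence
$$\mathbb P(\text{extinction})=\int q(x)^m\,\pi_0(ds)\quad\text{equals $1$ if and only if }\beta\le1.$$
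Unless $\varphi=1$ almost everywhere, $T^l\varphi\to q$ pointwise. In particular, $T$ has no fixed points other than $q$ and $1$.

**(d) Growth.** Let $\beta>1$. Under each $\mathbb P_s$ there is a random variable $W\ge0$ with mean $\mu(s)$ such that, for every bounded $h$,
$$\beta^{-l}Z_l(h)\to\nu(h)\,W\quad\text{almost surely and in }L^2.$$
Almost surely on survival, $W>0$, and hence $Z_l\to\infty$.

By construction, a vertex of type $(m,x)$ has $\mathrm{Bin}(m,p(x))$ children, where $p(x)=\mathbb E\,a(x,V)$. Let $b_d(m,x)$ be the probability that this number is $d$.

**Corollary 2.** The root has degree $d$ with probability $\pi_0(b_d)$, and its mean degree is $\int_0^\infty\mathbb P(V>y)^2dy$. If $\beta>1$, the number $D_l$ of children of a uniformly chosen vertex of generation $l$ satisfies
$$\mathbb P(D_l=d\mid Z_l>0)\to\nu(b_d)/\nu(1).$$

## 2. Previous work and what is new

Theorem 1 and Corollary 2 contain the main results (ii)–(viii) of [MSLS]. Their result (i), the local limit, is Theorem 3 below. In [MSLS], the spectral results, the extinction criterion, the uniqueness of the nontrivial fixed point and the growth theorem all assume that $P$ has an exponential moment. I know of no other proof of these results for the EWT.

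Several general theories are close.

- Harris [H, Ch. III] requires an iterated mean density that is bounded above and away from zero, which fails here.
- The laws of large numbers in [AH, BBC] take the asymptotics of $M^l$ as a hypothesis.
- The survival criterion in [BJR] is for Poisson offspring.
- Kernels similar to $\min(x,z)$ are treated by Hilbert–Schmidt theory, for other models, in [CRY, RSW].

**The new step** is to observe that, on the whole type space,
$$c\,\mu(s)f(z)\le k(s,t)\le C\,\mu(s)(1+z).$$
This bound removes the main machinery of the original proof:

| Step | In [MSLS] | Here |
|---|---|---|
| Spectral gap | Baxendale's ergodic theorem, with two drift functions | Subtract a rank-one kernel |
| Convergence of $\beta^{-l}Z_l$ | Bivariate second-moment measures | One variance estimate |
| Critical case, transience, positivity of $W$, fixed points | Separate transience and uniqueness lemmas | $Z_l(\mu)\to\infty$ on survival, then Chebyshev's inequality |

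The deepest tool used is martingale convergence, including Lévy's 0–1 law. We use no compactness, spectral theorem or ergodic theorem, and no result of [MSLS].

The proof also answers Open Problem 4 of [MSLS], which asks how far the exponential moment can be relaxed. A finite mean suffices. Without it $G_1\equiv\infty$, so $L$ is not even defined.

**Borrowed ideas.** Section 3 condenses the shooting argument of [MSLS], with a simpler bound on $G_i$. Subtracting a rank-one minorant is Doeblin's method; see [N, BCG] for non-conservative kernels. The $L^2$ martingale method and the use of Lévy's law for extinction are classical. Section 7 makes rigorous the heuristic in [MSLS, §2.2], which uses the Poisson weighted infinite tree [AS].

**Three points about the original wording.**

- The introduction of [MSLS] calls $\beta$ the smallest zero. Its body correctly uses the largest.
- Eigenvalue $0$ must be excluded from the uniqueness claim, since every density supported on $\{m=0\}$ is a left null vector.
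- In (d) the null set depends on $h$, as in the theorem proved there. It cannot be chosen for all Borel sets at once, as a remark there suggests: the types that occur form a countable, hence $\nu$-null, set.

Below, $c$ and $C$ are positive constants that depend only on $P$ and may change from line to line.

## 3. The eigenfunctions: proof of (a)

Cancelling $m/x$ against $x^m/m!$ gives, for $u\ge0$,
$$\mathbb E\Big[\frac NV\,u(V)\Big]=\int_0^\infty ug,\qquad \int\frac mx\,u(x)\,\pi_0(ds)=\mathbb E\,u(V).\tag{3}$$
Also $0<g\le1$ on $(0,\infty)$ and $\int g\le1$. Since $V$ given $N$ is Erlang$(N+1)$,
$$\int_0^\infty zg(z)\,dz=\mathbb E[N^2/V]=\mathbb EV-1=\mathbb EN<\infty.\tag{4}$$

Put $A(x)=\int_x^\infty zg(z)\,dz$. Induction gives $0\le G_i\le A^i/i!$. Hence, for $\tau\ge0$, the series $u_\tau=\sum_i(-\tau)^iG_i$ defines a bounded continuous function with $u_\tau(\infty)=1$. It depends continuously on $\tau$ in the supremum norm, and equals $L(1/\tau,\cdot)$ for $\tau>0$. Using $z-(z-x)_+=\min(x,z)$ term by term,
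$$u_\tau(x)=u_\tau(0)+\tau\int_0^\infty\min(x,z)\,u_\tau(z)g(z)\,dz.\tag{5}$$
So $u_\tau$ is nondecreasing whenever it is nonnegative.

If $\inf u_\tau>0$, then (5) gives $u_\tau(1)\ge\tau u_\tau(1)\int_1^\infty g$, which is impossible for large $\tau$. The continuous function $\tau\mapsto\inf u_\tau$ equals $1$ at $\tau=0$, so it has a first zero $\tau_0>0$. Then $u_{\tau_0}$ is nonnegative and nondecreasing, so $u_{\tau_0}(0)=0$. For $\tau<\tau_0$ we have $u_\tau(0)>0$.

Thus $\beta=1/\tau_0$ is the largest positive zero of $L(\cdot,0)$, and (5) becomes
$$\beta f(x)=\int_0^\infty\min(x,z)f(z)g(z)\,dz,\qquad\text{or}\qquad \beta\,\frac{f(x)}x=\int_0^\infty a(x,z)f(z)g(z)\,dz.\tag{6}$$
The second form extends to $x=0$ by dominated convergence.

By (6), $f>0$ on $(0,\infty)$. Also $\beta f(x)>xf(x)\int_x^\infty g$ for $x>0$, and $\beta f(\infty)=\int zfg<f(\infty)\,\mathbb EN$. These give the bounds on $\beta$. Finally, (3) and (6) give
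$$M\mu(s)=m\int a(x,z)f(z)g(z)\,dz=\beta\mu(s),$$
$$\int f(x)k(s,t)\,\pi(ds)=\int\min(x,z)f(x)g(x)\,dx=\beta f(z),$$
and $\nu(\mu)=\int f^2g=1$. ∎

## 4. The spectral gap: proof of (b)

**The key bound.** Since $(1+x)a(x,z)=a(x,z)+\min(x,z)$, we have
$$\min(1,z)\le(1+x)\,a(x,z)\le1+z.\tag{7}$$
Inserting this in (6) gives
$$\frac c{1+x}\le\frac{f(x)}x\le\frac C{1+x}.\tag{8}$$
Thus $\mu(s)$ is comparable to $m/(1+x)$, and $f(z)\le C\min(1,z)$. Using (7) again, we obtain, for some $\gamma\in(0,1)$,
$$(1-\gamma)\,\mu(s)f(z)\ \le\ \beta^{-1}k(s,t)\ \le\ C\,\mu(s)(1+z).\tag{9}$$

**The estimates.** By (9) we can write
$$\beta^{-1}k(s,t)=(1-\gamma)\mu(s)f(z)+\gamma\,r(s,t),\qquad 0\le r\le Ck.$$
Let $R$ be the operator with kernel $r$, and $r_l$ the kernel of $R^l$. By (a),
$$R\mu=\mu,\qquad\int f(x)r(s,t)\,\pi(ds)=f(z).\tag{10}$$
Since $\nu(\mu)=1$, induction on $l$ gives
$$\beta^{-l}k_l(s,t)-\mu(s)f(z)=\gamma^l\,\big(r_l(s,t)-\mu(s)f(z)\big).\tag{11}$$

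By (9), $R|h|\le C\|h\|\mu$. By (10), the same bound holds for $R^l|h|$ for all $l\ge1$. As $|\nu(h)|\le C\|h\|$, identity (11) proves (1).

Next, (7) and (8) give $\min(y,z)=z\,a(z,y)\le C(1+y)f(z)$. Since $k(s,\cdot)\le m$,
$$r_2(s,t)\le Cm\int k(s',t)\,\pi(ds')=Cm\int\min(y,z)g(y)\,dy\le Cmf(z).$$
By (10), the same bound holds for $r_l$ for all $l\ge2$. As $\mu(s)\le Cm$, identity (11) proves (2).

The formula for $\mathbb EZ_l$ follows by integrating (1), with $h=1$, against $\pi_0$. Indeed $\pi_0(\mu)=\nu(1)$ by (3).

**Other eigenfunctions.** Let $Mh=\lambda h$ with $h\ne0$ and $\lambda\ne0$. The lower bound in (9) shows that $\nu(|h|)<\infty$, so Fubini's theorem gives $\lambda\nu(h)=\beta\nu(h)$. Also $\nu(|h|)>0$, since otherwise $h=Mh/\lambda=0$. In particular, $h\ge0$ forces $\lambda=\beta$.

In general, $h_0=h-\nu(h)\mu$ satisfies $\nu(h_0)=0$ and $\lambda h_0=Mh_0=\gamma\beta Rh_0$. Hence
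$$|\lambda|\,\nu(|h_0|)\le\gamma\beta\,\nu(|h_0|).$$
If $|\lambda|>\gamma\beta$, then $h_0$ vanishes $\pi$-almost everywhere, and therefore everywhere. So $h$ is a multiple of $\mu$ and $\lambda=\beta$. There is no generalized eigenfunction, since applying $\nu$ to $(M-\beta)h=\mu$ gives $0=1$.

For left eigenfunctions, apply the same argument to the transposed kernel, with $\mu$ and $f$ interchanged. Here $\int|h|\mu\,d\pi=0$ implies $\int h(s)k(s,t)\,\pi(ds)=0$, by the upper bound in (9). ∎

*Remark.* [MSLS] also states geometric ergodicity of the chain $Q(x,dz)=\min(x,z)f(z)g(z)\,dz/(\beta f(x))$. This is (1) with $h(s)=\mu(s)\psi(x)$, which reads
$$\sup_x\Big|Q^l\psi(x)-\int\psi f^2g\Big|\le C\gamma^l\int(1+z)\,|\psi|fg\,dz.$$
Their hypotheses give $g\le Ce^{-2\eta z}$ and $|\psi|f\le Cze^{\eta z}$ for some $\eta>0$, so the last integral is bounded.

## 5. Extinction

**The fixed point.** Let $Y_l(\varphi)$ be the product of $\varphi(x)^m$ over the types $(m,x)$ in generation $l$. Independence of the potential children gives $\mathbb E[Y_{l+1}(\varphi)\mid\mathcal F_l]=Y_l(T\varphi)$. Hence
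$$\mathbb E_{(m,x)}Y_l(\varphi)=\big(T^l\varphi(x)\big)^m.\tag{12}$$
The map $T$ is monotone, and continuous under pointwise limits. So $T^l0$ increases to the least fixed point $q$. Since $\mathbf 1_{\{Z_l=0\}}\le Y_l(0)\le\mathbf 1_{\{Z_{l+1}=0\}}$, equation (12) gives $\mathbb P_{(m,x)}(\text{extinction})=q(x)^m$.

For regularity, write $T\varphi(x)=1-\int a(x,z)w(z)\,dz$. Here $0\le w(z)\le zg(z)\le z$, because $1-\varphi^N\le N$. Fubini's theorem gives
$$T\varphi(x)=T\varphi(0)+\int_0^x\Big(y^{-2}\int_0^y z\,w(z)\,dz\Big)dy.$$
The bracket is continuous and lies in $[0,y/3]$. So every $T\varphi$, and in particular $q$, is nondecreasing and $C^1$ on $[0,\infty)$.

**Lemma.** *For any value of $\beta$ and any root type, $Z_l(\mu)\to\infty$ almost surely on survival.*

*Proof.* We have $q=Tq\ge1-p$, and $p<1$ on $(0,\infty)$. Hence $\min q=q(0)=\mathbb E\,q(V)^N>0$. By (9),
$$-m\log q(x)\le\frac{m(1-q(x))}{q(0)}\le\frac{m\,p(x)}{q(0)}=\frac{M1(s)}{q(0)}\le C\mu(s).$$
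Therefore
$$\mathbb P(\text{extinction}\mid\mathcal F_l)=Y_l(q)\ge e^{-CZ_l(\mu)}.$$
By Lévy's 0–1 law, the left side tends to $0$ almost surely on survival. ∎

If $\beta\le1$, then $\mathbb E_sZ_l(\mu)=\beta^l\mu(s)\le\mu(s)$. Fatou's lemma gives $\liminf Z_l(\mu)<\infty$ almost surely. By the Lemma, extinction is almost sure, so $q\equiv1$. Then $T^l\varphi\ge T^l0\to1$ for every $\varphi$. This proves (c) for $\beta\le1$, including the critical case.

## 6. The supercritical case

Assume $\beta>1$. By (8) and (4),
$$\|1\|<\infty,\qquad\|\mu^2\|\le C\,\mathbb E[N^2/V]<\infty.$$
This is why $L^2$ convergence needs no second moment of $P$.

**A variance estimate.** Let $\|h^2\|<\infty$. Under $\mathbb P_s$, the variable $Z_1(h)$ is a sum of $m$ independent terms whose second moments add up to $M(h^2)(s)$. So $\operatorname{Var}_sZ_1(h)\le M(h^2)(s)$.

Apply this, with $M^{l-j}h$ in place of $h$, to each vertex of generation $j-1$. It shows that the $j$th increment of the martingale $\big(Z_j(M^{l-j}h)\big)_{0\le j\le l}$ has variance at most
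$$M^j\big((M^{l-j}h)^2\big)(s)\le C\beta^j\,\|(M^{l-j}h)^2\|\,\mu(s),$$
where we used (1). Martingale increments are orthogonal, so
$$\operatorname{Var}_s\big(\beta^{-l}Z_l(h)\big)\le C\mu(s)\sum_{j=1}^l\beta^{-j}\,\big\|(\beta^{-(l-j)}M^{l-j}h)^2\big\|.\tag{13}$$

**Convergence.** Taking $h=\mu$ in (13) shows that the martingale $\beta^{-l}Z_l(\mu)$ is bounded in $L^2$. It converges almost surely and in $L^2$ to some $W\ge0$, with
$$\mathbb E_sW=\mu(s),\qquad\operatorname{Var}_sW\le C\mu(s).\tag{14}$$
Orthogonality also gives the exact formula of [MSLS], namely $\operatorname{Var}_sW=\sum_{j\ge1}\beta^{-2j}M^{j-1}(\sigma^2)(s)$, where $\sigma^2(s)=\operatorname{Var}_sZ_1(\mu)$.

Now let $h$ be bounded and put $h_0=h-\nu(h)\mu$. Then $\|h_0^2\|<\infty$, and (1) gives $|\beta^{-i}M^ih_0|\le C\gamma^i\|h\|\mu$ for $i\ge1$. Adding the squared mean to (13), we get, for fixed $s$ and $h$,
$$\mathbb E_s\big[(\beta^{-l}Z_l(h_0))^2\big]=O\Big(\sum_{j=0}^l\beta^{-j}\gamma^{2(l-j)}\Big).$$
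The right side is summable in $l$. Hence $\beta^{-l}Z_l(h_0)\to0$, and so $\beta^{-l}Z_l(h)\to\nu(h)W$, almost surely and in $L^2$.

**Positivity.** Given $\mathcal F_l$, the variable $\beta^lW$ is the sum of the independent martingale limits of the subtrees rooted in generation $l$. By (14), it has conditional mean $Z_l(\mu)$ and conditional variance at most $CZ_l(\mu)$. Chebyshev's inequality gives
$$\mathbb P(W=0\mid\mathcal F_l)\le C/Z_l(\mu).$$
The left side tends to $\mathbf 1_{\{W=0\}}$ by Lévy's law. On survival, the right side tends to $0$ by the Lemma. So $W>0$ almost surely on survival, which proves (d).

**The rest of (c).** Since $\mathbb E_{(1,x)}W>0$ and $W=0$ on extinction, $q(x)<1$ for every $x$.

Suppose $\varphi<1$ on a set of positive measure. Then $h(m,x)=1-\varphi(x)^m$ has $\nu(h)>0$. By (d), $Y_l(\varphi)\le e^{-Z_l(h)}\to0$ almost surely on survival. On extinction, $Y_l(\varphi)=1$ eventually. So (12) and bounded convergence give $T^l\varphi\to q$. If instead $\varphi=1$ almost everywhere, then $T\varphi\equiv1$. This completes the proof of Theorem 1. ∎

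**Proof of Corollary 2.** The law of the root degree is immediate. Let $V'$ be an independent copy of $V$. By (3), the mean degree is
$$\mathbb E[V\,p(V)]=\mathbb E\min(V,V')=\int_0^\infty\mathbb P(V>y)^2dy.$$
Finally, $\mathbb P(D_l=d\mid Z_l>0)=\mathbb E[Z_l(b_d)/Z_l\mid Z_l>0]$. The events $\{Z_l>0\}$ decrease to survival, which has positive probability. On survival, the ratio tends to $\nu(b_d)/\nu(1)$ by (d). Bounded convergence finishes the proof. ∎

## 7. The local limit

The La–Kabkab graph [LK] is defined as follows. Give the vertices of $K_n$ labels $d_1,\dots,d_n\in\{1,\dots,n-2\}$, whose empirical distribution tends to $P$. Give the edges independent exponential costs of mean $n$. Vertex $v$ *prefers* its $d_v$ cheapest edges, and its *threshold* is the cost of the next cheapest. Keep the edges preferred by both endpoints.

Mark each edge by its cost, and each vertex by its label and threshold. In the EWT, a vertex of type $(m,x)$ has mark $(m,x)$ if it is the root, and $(m+1,x)$ otherwise.

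**Theorem 3.** *For every $\rho$, the marked ball of radius $\rho$ around a uniform vertex of this graph converges in total variation to the corresponding ball of the EWT. In particular, the EWT is the local weak limit.*

*Proof.* In the Poisson weighted infinite tree (PWIT), the costs of the edges from each vertex to its children are the points of an independent rate-one Poisson process on $(0,\infty)$. Give its vertices independent labels of law $P$, and apply the same rule.

*Step 1: the component of the root is the EWT.* A root with label $m$ has as threshold its $(m+1)$st Poisson point $x$, so $(m,x)$ has law $\pi_0$. For any other vertex, let $m+1$ be its label and $x$ its own $(m+1)$st Poisson point, so $(m,x)$ has law $\pi$. This vertex prefers the edge to its parent exactly when that edge costs less than $x$, and then its threshold is $x$.

For the root, and for every vertex that prefers its parent edge, the preferred edges to children are thus the first $m$ Poisson points. Given $(m,x)$, these points, in random order, are independent and uniform on $[0,x]$. This is the definition of the EWT.

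*Step 2: coupling the cheap edges.* Fix $b$, and call an edge *cheap* if its cost is at most $b$. Let $B_n$ and $B$ be the balls of radius $\rho+1$ formed by cheap edges in $K_n$ and in the PWIT, with their costs and labels.

Explore $B_n$ breadth first. When $j$ vertices have been found, the next vertex to be explored has $\mathrm{Bin}(n-j,1-e^{-b/n})$ new neighbours. Their labels are sampled without replacement. Their edge costs are independent, with density proportional to $e^{-y/n}$ on $[0,b]$. For bounded $j$, these laws converge in total variation to a Poisson$(b)$ number of neighbours, independent labels of law $P$, and uniform costs. The probability of an additional cheap edge among $j$ found vertices is at most $j^2b/n$. Since $B$ is almost surely finite, we can couple so that $\mathbb P(B_n=B)\to1$.

*Step 3: removing the cutoff.* Let $S$ be the set of PWIT vertices reachable from the root in at most $\rho$ steps, each along an edge preferred by its starting vertex. This set is finite and does not depend on $b$. So the event $E_b$ that every $v\in S$ has at least $d_v+1$ cheap edges has probability tending to $1$ as $b\to\infty$.

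On $E_b$, each $v\in S$ lies within distance $\rho$ of the root in $B$, so $B$ contains all its cheap edges. If also $B_n=B$, then $v$ has the same preferred edges and the same threshold in $K_n$ as in the PWIT. The two marked balls of radius $\rho$ then coincide. Let $n\to\infty$, and then $b\to\infty$. ∎

## References

[AH] S. Asmussen and H. Hering, Strong limit theorems for general supercritical branching processes with applications to branching diffusions, *Z. Wahrsch. Verw. Gebiete* 36 (1976).

[AS] D. Aldous and J. M. Steele, The objective method: probabilistic combinatorial optimization and local weak convergence, in *Probability on Discrete Structures*, Springer, 2004.

[BBC] V. Bansaye, T. Berah and B. Cloez, Strong law of large numbers and $L\log L$ condition for supercritical branching processes, arXiv:2503.03324.

[BCG] V. Bansaye, B. Cloez and P. Gabriel, Ergodic behavior of non-conservative semigroups via generalized Doeblin's conditions, arXiv:1710.05584.

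[BJR] B. Bollobás, S. Janson and O. Riordan, The phase transition in inhomogeneous random graphs, *Random Structures & Algorithms* 31 (2007).

[CRY] E. Crane, B. Ráth and D. Yeo, Age evolution in the mean field forest fire model via multitype branching processes, arXiv:1811.07981.

[H] T. E. Harris, *The Theory of Branching Processes*, Springer, 1963.

[LK] R. J. La and M. Kabkab, A new random graph model with self-optimizing nodes: connectivity and diameter, *Internet Mathematics* 11 (2015).

[MSLS] M. Moharrami, V. Subramanian, M. Liu and R. Sundaresan, The Erlang weighted tree, a new branching process, arXiv:2002.03993.

[N] E. Nummelin, *General Irreducible Markov Chains and Non-Negative Operators*, Cambridge University Press, 1984.

[RSW] B. Ráth, M. Szőke and L. Warnke, Local limit of the random degree constrained process, arXiv:2409.11747.
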